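\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Rb}{\overline{\mathbb R}}
\newcommand{\Hh}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\qq}{\mathfrak q}
\newcommand{\xx}{\mathsf x}
\newcommand{\ii}{\mathrm i}
\newcommand{\sN}{\mathsf N}
\newcommand{\sO}{\mathsf O}
\newcommand{\sW}{\mathsf W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Arctic curve for position-dependent weights]{The arctic curve for paths with arbitrary starting points and position-dependent weights}
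\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an arctic curve theorem for non-intersecting lattice paths with arbitrary starting points, when the area weight $q$ varies from square to square according to two free sequences of parameters. These weights are exactly those for which the partition function keeps a product form. For constant $q$ we obtain a proof of the tangent method formula of Di Francesco and Guitter, including the portions created by freezing boundaries. The theorem follows from a finite-size estimate with absolute constants, which assumes no scaling and no regularity of the parameters or of the starting points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Large families of non-intersecting lattice paths, or equivalently large lozenge tilings, separate into phases. The paths fluctuate in a liquid region and follow a rigid pattern in frozen regions. The interface is called the \emph{arctic curve}. The tangent method of Colomo and Sportiello \cite{CS} produces this curve as an envelope of geodesics. It rests on a tangency assumption that needs a separate justification, such as the one given in \cite{Ag} for the ice model.

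We study vertex-disjoint paths $\mathcal P_0,\dots,\mathcal P_n$ made of west and north unit steps, with $\mathcal P_i$ going from $(a_i,0)$ to $(0,i)$, where $0=a_0<a_1<\dots<a_n=M$. Di Francesco and Guitter applied the tangent method to this model, first with uniform weights \cite{DG1} and then with a weight $q$ for each unit square to the left of each path \cite{DG2}; see also \cite{DR}. For $q=\qq^{1/n}$ and $a_i\approx n\alpha(i/n)$ with $\alpha$ piecewise differentiable, they found the curve \cite[Theorem 1.1]{DG2}
\begin{equation}\label{eq:DG}
\qq^{X}=\frac{t^2\xx'}{t\xx'+\xx(1-\xx)},\qquad
\qq^{Y}=\frac{t\xx'+1-\xx}{t\xx'+\xx(1-\xx)},\qquad
\xx(t)=\qq^{-t\int_0^1\frac{du}{t-\qq^{\alpha(u)}}}.
\end{equation}
They also asked whether some version of the model with position-dependent weights is still solvable.

For $q=1$, Petrov \cite{Pe} treated polygonal boundaries rigorously, and Duse and Metcalfe \cite{DM1,DM2} described the liquid region for general $\alpha$. Gorin and Huang \cite{GH} obtained the limit shape, its arctic curve and the height fluctuations for the $(q,\kappa)$-weights of \cite{BGR}, which include constant $q$, when the starting points form a fixed number of fully filled intervals. The edge of the $q$-weighted hexagon is analyzed in \cite{BD}. For other families of graphs, inverse Kasteleyn matrices with general Fock weights are given in \cite{BdT,BBG}, with asymptotics for periodic parameters. Slowly varying weights in the six-vertex model are studied, at a physics level of rigor, in \cite{St}.

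\medskip
Here we prove \eqref{eq:DG} and extend it to weights depending on two arbitrary functions. Give the square $[x,x+1]\times[y,y+1]$ a weight $q_{x,y}>0$, and give each path the product of the weights of the squares between it and the vertical axis. Configurations are drawn with probability proportional to the product of their path weights. Only the squares with $0\le y<n$ and $y<x<M$ affect this law, and we give the others weight $1$.

Let $\eta_0,\dots,\eta_M$ be distinct points following each other along a closed arc of the circle $\Rb=\R\cup\{\infty\}$. Let $\gamma_0,\dots,\gamma_n$ be any points outside this arc. We take
\begin{equation}\label{eq:q}
q_{x,y}=\frac{(\eta_{x+1}-\eta_{x-y})\,(\gamma_y-\eta_x)\,(\gamma_{y+1}-\eta_{x-y-1})}
{(\eta_{x}-\eta_{x-y-1})\,(\gamma_y-\eta_{x-y})\,(\gamma_{y+1}-\eta_{x+1})}.
\end{equation}
The choice $\eta_k=q^k$, $\gamma_j=\infty$ gives $q_{x,y}=q$.

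A \emph{site} is a vertex $v=(x,y)$ with $0\le y\le n$ and $y<x\le M$. Its \emph{state} is $\sN$ if a path leaves it northwards, $\sW$ if a path leaves it westwards, and $\sO$ if it is not visited. We write $\PP_v(s)$ for the probability of the state $s$. The points
\[
p_1=\eta_{x-y-1},\qquad p_2=\eta_x,\qquad p_3=\gamma_y
\]
cut $\Rb$ into three arcs: $J_\sN$ from $p_1$ to $p_2$, $J_\sO$ from $p_2$ to $p_3$, and $J_\sW$ from $p_3$ to $p_1$. For $\zeta$ in the upper half-plane $\Hh$, let $h_s(\zeta)$ be the harmonic measure of $J_s$ seen from $\zeta$.

For the scaling limit, let $\alpha:[0,1]\to\R$ be right-continuous, continuous at $1$, with $\alpha(u)-u$ non-decreasing, $\alpha(0)=0$ and $A:=\alpha(1)>1$. Let $\eta:[0,A]\to\Rb$ and $\gamma:[0,1]\to\Rb$ be Lipschitz maps to the circle with disjoint ranges, $\eta$ being injective. Set
\begin{equation}\label{eq:scal}
a_i=\lfloor n\alpha(i/n)\rfloor,\qquad \eta_k=\eta(k/n),\qquad \gamma_j=\gamma(j/n).
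\end{equation}
For $(X,Y)$ in the closure of $D=\{0<Y<1,\ Y<X<A\}$, define
\begin{equation}\label{eq:Phi}
\begin{gathered}
\sigma_{X,Y}=\int_0^1\delta_{\eta(\alpha(u))}\,du-\int_{X-Y}^X\delta_{\eta(u)}\,du-\int_Y^1\delta_{\gamma(u)}\,du,\\
\Phi(t;X,Y)=\int\frac{d\sigma_{X,Y}(\tau)}{t-\tau}.
\end{gathered}
\end{equation}
By zeros of $\Phi$ we always mean zeros of the differential $\Phi\,dt$ on the Riemann sphere. Let $\cL$ be the set of $(X,Y)\in D$ for which $\Phi$ has a zero in $\Hh$. Let $\cE$ be the set of $(X,Y)\in D$ for which $\Phi$ has a multiple zero in $\Rb\setminus\supp\sigma_{X,Y}$. Thus $\cE$ is the envelope of the curves $\Phi(t;X,Y)=0$. We call $\alpha$ \emph{regular} if $[0,1]$ splits into finitely many intervals, on each of which $\alpha$ is Lipschitz with $\alpha'$ either equal to $1$ or bounded away from $1$.

\begin{thm}\label{thm:main}
For the weights \eqref{eq:q} and the data \eqref{eq:scal}, the arctic curve is $\partial\cL\cap D$, in the following sense.
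\begin{enumerate}
\item[(i)] The zero of $\Phi$ in $\Hh$ is unique and defines a homeomorphism $\zeta:\cL\to\Hh$. If $v/n\to(X,Y)\in\cL$, then $\PP_v(s)-h_s(\zeta(X,Y))\to0$, so all three probabilities have positive limits. In any rectangle contained in $\cL$, the proportion of sites in state $s$ converges in probability to the average of the corresponding limit.
\item[(ii)] For each compact $\mathcal K\subset D\setminus\overline\cL$ there is $c>0$ such that, for large $n$, all sites of $n\mathcal K$ are in prescribed non-random states with probability at least $1-e^{-cn}$.
\item[(iii)] We have $\cE\subset\partial\cL$. If $\alpha$ is regular, then $(\partial\cL\cap D)\setminus\cE$ is finite.
\item[(iv)] Let $(X_0,Y_0)\in\cE$, with a zero $t_0\notin\{\eta(X_0),\eta(X_0-Y_0)\}$ of order exactly two. There is $C$ such that, if $v/n$ is close to $(X_0,Y_0)$ and $v$ is at distance $r\ge Cn^{1/3}(\log n)^{2/3}$ from $n\,\partial\cL$, then both states with $t_0\notin J_s$ satisfy
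\[
\PP_v(s)\asymp\sqrt{r/n}\quad\text{if }v/n\in\cL,\qquad
\PP_v(s)\asymp r^{-1}e^{-\Lambda_v}\quad\text{if }v/n\notin\cL .
\]
Here $\Lambda_v$, defined below, is of order $r^{3/2}n^{-1/2}$.
\end{enumerate}
\end{thm}

For irregular $\alpha$ the boundary $\partial\cL$ can have further pieces, already when $q=1$ \cite{DM2}. Proposition~\ref{prop:stable} determines it in all cases.

Theorem~\ref{thm:main} is deduced from an estimate that involves no limit. Attach to each site the measure of total mass zero
\begin{equation}\label{eq:sigma}
\sigma_v=\sum_{i=0}^n\delta_{\eta_{a_i}}-\sum_{k=x-y}^{x-1}\delta_{\eta_k}-\sum_{j=y+1}^n\delta_{\gamma_j}-\frac13(\delta_{p_1}+\delta_{p_2}+\delta_{p_3}),
\end{equation}
and let $\Phi_v(t)=\int d\sigma_v(\tau)/(t-\tau)$. A \emph{cell} is an open arc of $\Rb$ between two consecutive atoms of $\sigma_v$. We call $v$ \emph{forced} if all of $x-y-1,\dots,x$ are among the $a_i$. A forced site is always in state $\sN$.

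\begin{thm}\label{thm:finite}
There are absolute constants $C,c>0$ such that, for all $n$, all sequences $(a_i)$, $(\eta_k)$, $(\gamma_j)$ and every site $v$ that is not forced, exactly one of the following holds.
\begin{enumerate}
\item[(L)] $\Phi_v$ has exactly one zero $\zeta$ in $\Hh$, and it is simple. With $\Lambda_v=(\im\zeta)^2|\Phi_v'(\zeta)|$, each state satisfies
\[
|\PP_v(s)-h_s(\zeta)|\le C\,h_s(\zeta)/\Lambda_v+Ce^{-c\Lambda_v}.
\]
\item[(F)] All zeros of $\Phi_v$ lie on $\Rb$, and exactly one cell $G$ contains more than one zero, counted with multiplicity. Let $\Lambda_v$ be the least value of $|\int_t^{t'}\Phi_v|$ over consecutive zeros $t,t'$ in $G$. Then the state with $G\subset J_s$ satisfies
\[
1-\PP_v(s)\le Ce^{-\Lambda_v}.
\]
\end{enumerate}
\end{thm}

This covers constant $q$ at any distance from $1$, as well as periodic or random parameters. By Theorem~\ref{thm:main}(iv), the exponent in (F) is sharp. Our last result says that the family \eqref{eq:q} is the largest one with a product formula. Write $Z(b_0,\dots,b_m)$ for the partition function of $m+1$ paths going from $(b_i,0)$ to $(0,i)$.

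\begin{thm}\label{thm:class}
Let $M>n\ge1$ and let the $q_{x,y}$ be arbitrary positive weights. They have the form \eqref{eq:q} if and only if there are positive functions $\varphi_m$ and $B$ such that
\[
Z(b_0,\dots,b_m)=\prod_i\varphi_m(b_i)\prod_{i<j}B(b_i,b_j)
\]
for all $m\le n$ and $0\le b_0<\dots<b_m\le M$.
\end{thm}

Several ingredients are borrowed. The weights \eqref{eq:q} are Kenyon's isoradial weights \cite{Ke}, with the same parameters on two families of train-tracks. Edge probabilities are also expressed as angles in \cite{Ke}, and related lozenge weights appear in \cite{MPP}. Our inverse Kasteleyn matrix is modelled on the formulas of \cite{Pe,DM1,BdT}. The double saddle point analysis goes back to \cite{OR}, and the homeomorphism in (i) is due to \cite{Pe,DM1} when $q=1$. We obtain absolute constants by choosing contours on which Koebe's quarter theorem controls the integrand.

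The paper is organized as follows. Section~\ref{sec:Z} rewrites the model in terms of site weights and proves Theorem~\ref{thm:class}. Section~\ref{sec:one} computes the one-point function (Section~\ref{sec:exact}) and proves Theorem~\ref{thm:finite} (Sections~\ref{sec:action}--\ref{sec:frozen}). Section~\ref{sec:arctic} proves Theorem~\ref{thm:main}. Section~\ref{sec:ex} recovers \eqref{eq:DG} and gives other examples, and Section~\ref{sec:conc} contains closing remarks.

\section{Partition function for position-dependent weights}\label{sec:Z}

The weights \eqref{eq:q} and all our statements are invariant under real M\"obius maps, composed with complex conjugation when they exchange the half-planes. Until Section~\ref{sec:ex} we therefore assume that all parameters are finite and that $\eta_0<\dots<\eta_M<\min_j\gamma_j$.

\subsection{Site formulation}

By induction on $y$, a north step leaving row $y$ has abscissa larger than $y$. Hence $\mathcal P_i$ first meets the diagonal at $(i,i)$ and then runs west. We stop it at $(i,i)$.

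To the states $\sO,\sN,\sW$ of a site $v$ we associate the \emph{targets} $v$, $v+(0,1)$, $v-(1,0)$, and we set
\[
K(v,v)=p_3-p_2,\quad K(v,v+(0,1))=-(p_2-p_1),\quad K(v,v-(1,0))=-(p_3-p_1).
\]
All other entries of $K$ are zero. Pushing a path outwards across the square with lower left corner $(x,y)$ changes the states of $(x+1,y)$, $(x,y)$, $(x+1,y+1)$ from $\sW,\sN,\sO$ to $\sN,\sO,\sW$. This multiplies $\prod_vK(v,\text{target of }v)$ by exactly \eqref{eq:q}. Such moves lead from any configuration to the one in which each path goes first north and then west. So this product is proportional to the weight of the configuration.

Let $V$ be the set of sites, and let $V'$ be the set of $(x,y)$ with $0\le y\le n$ and $y\le x\le M$, other than the points $(a_i,0)$. Configurations are the bijections $V\to V'$ sending each site to one of its targets. A move changes the bijection by a $3$-cycle, so all terms in the determinant of the $V\times V'$ matrix $K$ have the same sign. It follows that
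\begin{equation}\label{eq:kast}
\PP(v\text{ has target }v')=K(v,v')\,K^{-1}(v',v).
\end{equation}

We shall use the functions
\[
\chi_{(x,y)}(t)=\frac{\prod_{j=0}^{y-1}(\gamma_j-t)}{\prod_{k=x-y}^x(t-\eta_k)}.
\]
The identity $(p_3-p_2)(t-p_1)=(p_2-p_1)(p_3-t)+(p_3-p_1)(t-p_2)$ gives
\begin{equation}\label{eq:ker}
\sum_{v'}K(v,v')\chi_{v'}(t)=0,
\end{equation}
where the sum is over all three targets of $v$, whether or not they lie in $V'$.

\subsection{The product formula}

Give each step $v\to v'$ the weight $-K(v,v')/K(v,v)$. These step weights have circulation $q_{x,y}$ around each square. They therefore reproduce the weight of a path up to a factor depending on its start and a factor depending on its end. Let $z_l(b)$ be the resulting partition function of a single path from $(b,0)$ that first meets the diagonal at $(l,l)$. Since $\chi_{(x,y)}(\gamma_j)=0$ for $y>j$, iterating \eqref{eq:ker} gives
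\[
\frac1{\gamma_j-\eta_b}=\sum_{l\le j}z_l(b)\,\chi_{(l,l)}(\gamma_j).
\]
For distinct $\gamma_j$, the Lindstr\"om--Gessel--Viennot (LGV) determinant $\det(z_l(b_i))$ is thus proportional to the Cauchy determinant $\det(1/(\gamma_j-\eta_{b_i}))$. The factor depending on the start is fixed by $Z(b)=1$, and we obtain
\begin{equation}\label{eq:prod}
Z(b_0,\dots,b_m)=c_m\,\frac{\prod_{i<j}(\eta_{b_j}-\eta_{b_i})}{\prod_{i=0}^m\prod_{j=1}^m(\gamma_j-\eta_{b_i})},
\end{equation}
with $c_m$ independent of the $b_i$. By continuity this holds for all $\gamma_j$. This proves one direction of Theorem~\ref{thm:class}. The form \eqref{eq:prod} is M\"obius invariant, up to the value of $c_m$.

\subsection{The converse}

Take arbitrary positive weights with a product formula. Let $\phi_l(b)$ be the partition function of a single path from $(b,0)$ to $(0,l)$, so that $\phi_0=1$ and $Z=\det(\phi_l(b_i))$ by LGV. Put $\eta_b=\phi_1(b)$. Then $Z(b,b')=\eta_{b'}-\eta_b$, so $\eta$ is strictly increasing. After redefining the $\varphi_m$ we may assume that $B(b,b')=\eta_{b'}-\eta_b$.

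A subspace is determined by its maximal minors. Hence $\phi_0,\dots,\phi_m$ span the space $\varphi_m\mathrm{Pol}_m$ of functions on $\{0,\dots,M\}$, where $\mathrm{Pol}_m$ denotes the polynomials of degree at most $m$ in $\eta$. These spaces increase with $m$, so $R=\varphi_{m-1}/\varphi_m$ satisfies $R\,\mathrm{Pol}_{m-1}\subset\mathrm{Pol}_m$. In particular $R$ is a polynomial of some degree $d\le m$. If $d\ge2$, then $R\eta^{m+1-d}$ belongs to $\mathrm{Pol}_m$ although it has degree $m+1\le M$, which is impossible. So $R$ is affine in $\eta$. As it is positive, its root $\gamma_m\in\Rb$ lies outside $[\eta_0,\eta_M]$.

This shows that $Z$ has the form \eqref{eq:prod}. The same is true for the weights \eqref{eq:q} built from these $\eta_k$ and $\gamma_j$, with any $\gamma_0$. It remains to check that $Z$, known up to the constants $c_m$, determines the weights. Consecutive starting points admit only one configuration, so
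\[
\mathsf w(x,y):=\frac{Z(x-y,\dots,x)}{Z(x-y,\dots,x-1)}=\prod_{x'<x,\ y'<y}q_{x',y'} .
\]
Thus $q_{x,y}=\mathsf w(x+1,y+1)\mathsf w(x,y)/(\mathsf w(x,y+1)\mathsf w(x+1,y))$, and the $c_m$ cancel in this ratio. Theorem~\ref{thm:class} is proved.

\section{One-point function}\label{sec:one}

In this section all constants, including implied ones, are absolute.

\subsection{Exact expressions}\label{sec:exact}

Let $P(t)=\prod_i(t-\eta_{a_i})$ and
\[
f_{(x,y)}(t)=\frac{P(t)}{\prod_{k=x-y}^x(t-\eta_k)\prod_{j=y}^n(\gamma_j-t)},\qquad
g_{(x,y)}(t)=\frac{\prod_{k=x-y}^{x-1}(t-\eta_k)\prod_{j=y+1}^n(\gamma_j-t)}{P(t)}.
\]
Both have degree $-1$, and $f$ satisfies \eqref{eq:ker}. For a site $u=(x_u,y_u)$, split the partial fraction expansion of $g_u$ as $g_u^-+g_u^+$, where $g_u^-$ collects the poles $\eta_{a_i}$ with $a_i<x_u$ and $g_u^+$ those with $a_i\ge x_u$. Let $\cC$ be a counterclockwise contour enclosing all the $\eta_k$ and none of the $\gamma_j$.

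\begin{prop}\label{prop:inv}
For $v'=(x',y')\in V'$ and $u\in V$,
\[
K^{-1}(v',u)=\frac1{2\pi\ii}\oint_\cC f_{v'}(w)\bigl(\one_{x'\ge x_u}\,g_u(w)-g_u^+(w)\bigr)\,dw .
\]
The right-hand side vanishes at the targets $v'$ that are not in $V'$.
\end{prop}

\begin{proof}
The integrand is $O(w^{-2})$. If $y'=n+1$, it has no pole outside $\cC$. If $v'=(a_i,0)$, the bracket is whichever of $g_u^-$ and $-g_u^+$ does not involve $\eta_{a_i}$. Its poles are then cancelled by $f_{v'}$, and there is no pole inside $\cC$. This proves the last assertion.

When applying row $v=(x,y)$ of $K$ we may therefore sum over all three targets. By \eqref{eq:ker} the result is zero unless the indicator differs among them, that is, unless $x=x_u$. In that case it equals
\[
\frac{p_3-p_1}{2\pi\ii}\oint_\cC f_{(x-1,y)}\,g_u\,dw .
\]
The integrand has no pole inside $\cC$ if $y<y_u$, and none outside if $y>y_u$. If $y=y_u$ it equals $1/((w-p_1)(p_3-w))$, and the result is $1$.
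\end{proof}

Fix a site $v$, and write $g=g_v$ and $\theta=g^-/g$. If $J_s$ goes from $p$ to $p'$, put $\omega_s(w)=d\log\frac{w-p}{w-p'}$. By \eqref{eq:kast} and Proposition~\ref{prop:inv},
\begin{equation}\label{eq:one}
\PP_v(s)=\one_{s=\sW}+\frac1{2\pi\ii}\oint_\cC\theta\,\omega_s .
\end{equation}

The atoms of $\sigma_v$ form four consecutive \emph{blocks}, with signs $+,-,+,-$:
\begin{gather*}
Z^-=\{\eta_{a_i}:a_i<x-y\},\qquad I=\{\eta_k:x-y-1\le k\le x,\ k\notin\{a_i\}\},\\
Z^+=\{\eta_{a_i}:a_i\ge x\},\qquad \Gamma=\{\gamma_j:j\ge y\}.
\end{gather*}
The points $p_1,p_2,p_3$ are always atoms. The function $\theta$ equals $1$ on $Z^-$ and $0$ on $Z^+$, and its poles lie in $I\cup\Gamma$. Only $I$ can be empty, and this happens exactly when $v$ is forced. In that case \eqref{eq:one} gives $\PP_v(\sN)=\theta(p_1)-\theta(p_2)=1$.

From now on $I\neq\emptyset$. For any $\zeta\in\Hh$, let $\cC$ pass through $\zeta$ and $\bar\zeta$, and cut it there into a left half $\cC^-$ and a right half $\cC^+$. The integral of $\omega_s/(2\pi\ii)$ over $\cC^-$ is $(\arg(\zeta-p')-\arg(\zeta-p))/\pi=h_s(\zeta)-\one_{s=\sW}$. Hence
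\begin{equation}\label{eq:two}
\PP_v(s)=h_s(\zeta)-\frac1{2\pi\ii}\int_{\cC^-}\frac{g^+}{g}\,\omega_s+\frac1{2\pi\ii}\int_{\cC^+}\frac{g^-}{g}\,\omega_s .
\end{equation}
The integrand on $\cC^\pm$ is regular on the whole component of $\Rb\setminus(I\cup\Gamma)$ containing $Z^\pm$, so $\cC^\pm$ may cross $\Rb$ anywhere in that component. We may also let $\zeta$ tend to a point of a cell $G$. Then $h_s(\zeta)$ becomes $\one_{G\subset J_s}$, and the $\cC^\pm$ become closed loops, each of which may cross $G$ at any point.

\subsection{The action and its zeros}\label{sec:action}

Let $S(t)=\int\log(t-\tau)\,d\sigma_v(\tau)$ on $\Hh$, and let $U(t)=\int\log|t-\tau|\,d\sigma_v(\tau)$. The function $U$ tends to $-\infty$ at positive atoms and to $+\infty$ at negative ones. Call a cell \emph{mixed} if its ends have opposite signs.

If there are $d$ atoms, then $\Phi_v\,dt$ has $d-2$ zeros. Each of the four mixed cells contains an even number of them, and each of the $d-4$ other cells an odd number. This leaves two extra zeros, which either are complex conjugates or lie in one and the same cell. This is the alternative between (L) and (F).

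We need three further facts. First, $\im S\in\frac\pi3\mathbb Z$ on the cells. So $S:\Hh\to\mathbb C$ is proper over each \emph{strip} $\{k\pi/3<\im S<(k+1)\pi/3\}$. A local inverse of $S$ therefore continues univalently, with values in $\Hh$, to any simply connected subdomain of a strip that has no critical value. A lift of the midline of a strip ends at a positive atom as $U\to-\infty$, and at a negative atom as $U\to+\infty$.

Second, suppose that a branch of $S^{-1}$ through $z$ is univalent on the disc of radius $1/2$ about $S(z)$ and omits two points $p,p'$. Koebe's quarter theorem, applied to $(S^{-1}-p)/(S^{-1}-p')$, gives
\begin{equation}\label{eq:koebe}
\Bigl|d\log\frac{z-p}{z-p'}\Bigr|\le8\,|dS(z)| .
\end{equation}
Since $\pi/6>1/2$, such a disc fits in a strip when it is centred on the midline.

Third, $|g(t)|=e^{-U(t)}\prod_i|t-p_i|^{-1/3}$. Therefore
\begin{equation}\label{eq:Xi}
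\Xi:=\frac{g(z)}{g(w)}\frac{dz}{z-w}\,\omega_s(w)
\quad\text{satisfies}\quad
|\Xi|=e^{U(w)-U(z)}\,|\omega_s(w)|\prod_{i=1}^3\Bigl|d_z\log\frac{z-w}{z-p_i}\Bigr|^{1/3}.
\end{equation}

\subsection{Liquid sites}\label{sec:liquid}

Assume (L). We may suppose that $\Lambda=\Lambda_v$ exceeds a large constant and, after a real affine map, that $\zeta=\ii$.

\emph{A local coordinate.} Let $Q$ be a real quartic with one root in each mixed cell, having the sign of $\sigma_v$ at the atoms. The real rational function $Q\Phi_v/(1+t^2)$ is bounded at infinity and has only simple real poles, with positive residues. So it maps $\Hh$ to the lower half-plane. Hence the argument of $\Phi_v(t)/(t-\ii)$ varies by at most $6\pi$ on $\Hh$, and its logarithm has bounded derivative on $|t-\ii|\le1/2$. On this disc,
\[
\Phi_v(t)=\Phi_v'(\ii)(t-\ii)\bigl(1+O(|t-\ii|)\bigr).
\]
Consequently $S=S(\ii)+\xi^2$ for a coordinate $\xi$ on a disc $|t-\ii|<c$, with $|\xi(t)-\xi(t')|\asymp\sqrt\Lambda\,|t-t'|$. Fix $L\asymp\Lambda$ such that the range of $\xi$ contains $|\xi|\le3\sqrt L$.

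\emph{The contours.} Choose $|\epsilon|\le\pi/6$ such that $S(\ii)+\ii\epsilon$ is on the midline of a strip, and consider the two curves
\[
\ell\mapsto S(\ii)\pm\ell+\ii\epsilon\min(\ell,1),\qquad \ell\ge0 .
\]
Each has two lifts starting at $\ii$. They exist for $\ell\le1$ by the local coordinate, and afterwards because $S(\ii)$ is the only critical value. The lifts with sign $+$ form an arc joining negative atoms, and those with sign $-$ an arc joining positive atoms. These arcs meet only at $\ii$, where they cross. So their ends alternate around $\Rb$, and there is one end in each block.

Adding the mirror images gives Jordan curves $\cZ$ around $Z^+$ and $\cW$ around $I$, which we orient counterclockwise. In \eqref{eq:two}, take for $\cC^+$ and $\cC^-$ the halves of $\cW$ inside and outside $\cZ$. The integral $\frac1{2\pi\ii}\oint_\cZ g(z)\,dz/(z-w)$ equals $g^-(w)$ inside $\cZ$ and $-g^+(w)$ outside. Therefore
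\[
\PP_v(s)-h_s(\ii)=\frac1{(2\pi\ii)^2}\oint_\cW\oint_\cZ\Xi .
\]

\emph{The tails.} Let $\ell,\ell'$ be the parameters of $z,w$, so that $U(z)-U(w)=\ell+\ell'$. For $w$ within $1/2$ of $\pm\ii$ we have
\[
|\omega_s(w)|\le\frac{4|p-p'|\,|dw|}{|\ii-p|\,|\ii-p'|}=4\sin(\pi h_s(\ii))\,|dw|.
\]
For $\ell'\ge1$, \eqref{eq:koebe} gives $|\omega_s|\le8\,d\ell'$. For $\ell\ge1$, the branch of $S^{-1}$ on the disc about $S(z)$ takes non-real values with $U>U(\ii)$, so it omits $w$ and the $p_i$. The product in \eqref{eq:Xi} is then at most $8\,d\ell$. If $\ell\le1$ and $\ell'\ge L$, then $z$ is within $O(\Lambda^{-1/2})$ of $\pm\ii$, while $w$ and the $p_i$ are at distance at least $c$ from $\pm\ii$. The product is then at most $C|dz|$. So the region $\max(\ell,\ell')\ge L$ contributes $O(e^{-L})$.

\emph{The central part.} Let $\ell,\ell'\le L$. If $z$ and $w$ are in opposite half-planes, then $|\Xi|\le Ch_s(\ii)e^{-\ell-\ell'}|dz|\,|dw|$, which integrates to $O(h_s(\ii)/\Lambda)$. If both are in $\Hh$, with coordinates $\xi,\xi'$, then
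\[
\Xi=e^{\xi'^2-\xi^2}\,\frac{F(\xi,\xi')}{\xi-\xi'}\,d\xi\,d\xi',
\]
where $F$ is holomorphic and $O(h_s(\ii)\Lambda^{-1/2})$ for $|\xi|,|\xi'|\le3\sqrt L$. By Cauchy's estimate, $F=F(0,0)+O(h_s(\ii)(|\xi|+|\xi'|)/\Lambda)$ on the contours. There we also have $|\xi-\xi'|\ge c(|\xi|+|\xi'|)$. The term $F(0,0)$ gives an absolutely convergent integral, which vanishes by the symmetry $(\xi,\xi')\mapsto(-\xi,-\xi')$. The remainder is $O(h_s(\ii)/\Lambda)$. The lower half-plane is treated in the same way, and (L) follows.

\subsection{Frozen sites}\label{sec:frozen}

Assume (F). We may suppose that $\Lambda_v\ge3$, so the zeros in $G$ are simple. Add an imaginary constant to $S$ to make it real on $G$.

Take two consecutive zeros in $G$. At one of them $U|_G$ has a local maximum $U_+$, and at the other a local minimum $U_-$. The inverse of $S$ on the interval between them continues to one adjacent strip with values in $\Hh$, and by reflection to the other. This gives a univalent map $\psi$ on
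\[
\{|\im S|<\pi/3\}\setminus\bigl((-\infty,U_-]\cup[U_+,\infty)\bigr).
\]
Let $\cW$ and $\cZ$ be the images under $\psi$ of the boundaries of
\[
\{\re S\le U_-+1,\ |\im S|\le\pi/6\}\quad\text{and}\quad\{\re S\ge U_+-1,\ |\im S|\le\pi/6\}.
\]
They close up into disjoint Jordan curves, symmetric about the real axis. Each meets $\Rb$ at one point of $G$ and at one atom. This atom, called $w_1$ for $\cW$ and $z_1$ for $\cZ$, is positive for $\cW$ and negative for $\cZ$. The bound \eqref{eq:koebe} applies to all factors of \eqref{eq:Xi}, because $U\ge U_+-\frac32>U(w)$ on the disc about $S(z)$. Thus
\begin{equation}\label{eq:exp}
\oint_\cW\oint_\cZ|\Xi|\le Ce^{-(U_+-U_-)} .
\end{equation}

We now use \eqref{eq:two} with $\zeta\in G$. Let $e,e'$ be the ends of $G$. There are three cases.

\emph{(a) $e$ is positive and $e'$ is negative.} Going through $G$ from $e$ to $e'$, we meet $\cZ$ and then $\cW$. As the curves are disjoint, the atoms $e',w_1,z_1,e$ are in cyclic order. Their signs alternate, so there is one in each block. Of the two loops $\cC^\pm$, the one through the block of $e$ can be contracted, and the other can be taken to be $\cW$. Its integrand involves the part of $g$ with poles in the block of $e$. The curve $\cZ$ separates this block from $\cW$ and from the other poles of $g$. So this part equals $\pm\frac1{2\pi\ii}\oint_\cZ g(z)\,dz/(z-w)$.

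\emph{(b) Both ends are positive.} Now $U|_G$ has a maximum, a minimum and a maximum. Apply the construction to both pairs of zeros, and keep three curves $\cZ,\cW,\cZ'$, met in this order. The minimum is common to both pairs, so $\cW$ and $\cZ'$ are also disjoint and satisfy \eqref{eq:exp}. The atoms $e',z_1',w_1,z_1$ are in cyclic order, one in each block. The loop through the block of $e$ and $e'$ contracts, and the other loop is $\cW$. We conclude as in (a), with $\cZ\cup\cZ'$ in place of $\cZ$.

\emph{(c) Both ends are negative.} We keep $\cW,\cZ,\cW'$, and the atoms $e',w_1',z_1,w_1$ are in cyclic order, one in each block. The two loops can be taken to be $\cW$ and $\cW'$. The curve $\cZ$ separates each loop, together with its positive block, from the other positive block. So both integrands are given by Cauchy integrals over $\cZ$.

In each case $\PP_v(s)-\one_{G\subset J_s}$ is a sum of one or two terms $\pm(2\pi\ii)^{-2}\oint\oint\Xi$, one for each pair of consecutive zeros. Now \eqref{eq:exp} gives (F), and Theorem~\ref{thm:finite} is proved.

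\section{Arctic curve}\label{sec:arctic}

We now take the data \eqref{eq:scal}, and constants may depend on them. Let $\rho\le1$ be the density of the image of Lebesgue measure under $\alpha$. Its support contains $0$ and $A$. The part of $\sigma_{X,Y}$ on the range of $\eta$ is the image of $(\rho-\one_{[X-Y,X]})\,du$. If $v/n\to(X,Y)$, then $\sigma_v/n\to\sigma_{X,Y}$ weakly, and $\Phi_v/n\to\Phi$ locally uniformly on $\Hh$.

\subsection{The liquid region}

For $\zeta\in\Hh$, let $\phi(\tau)=(\tau-\zeta)/(\tau-\bar\zeta)$, which maps $\Rb$ onto the unit circle. The Cauchy transform of a measure $\sigma$ of mass zero vanishes at $\zeta$ if and only if $\int\phi\,d\sigma=0$. Suppose that $\sigma\ge0$ on an arc $J$, that $\sigma\le0$ outside it, and that $\sigma$ is not carried by the ends of $J$. If $m$ is the midpoint of the arc $\phi(J)$, then
\begin{equation}\label{eq:arc}
\re\Bigl(\bar m\int\phi\,d\sigma\Bigr)>0,
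\end{equation}
because $\re(\bar m\phi)$ minus a suitable constant has the sign of $\sigma$. In particular, $\Phi_v$ has no zero in $\Hh$ when $v$ is forced.

Let $v/n\to(X,Y)\in\cL$. By Hurwitz's theorem, $v$ is eventually of type (L), the zero $\zeta(X,Y)$ is unique and simple, and $\Lambda_v\asymp n$. Theorem~\ref{thm:finite} then gives the limit of $\PP_v(s)$. Hurwitz's theorem also shows that $\cL$ is open and that $\zeta$ is continuous.

For distinct points of $D$, the measure $\sigma_{X,Y}-\sigma_{X',Y'}$ is carried by at most three arcs, with a constant sign on each. So \eqref{eq:arc} applies to it, and $\zeta$ is injective.

To prove surjectivity, fix $\zeta\in\Hh$. On $\partial D$ the measure $\sigma_{X,Y}$ satisfies \eqref{eq:arc}. On the bottom, right, top and left sides, $J$ is respectively the positively oriented arc
\[
(\eta(0),\eta(A)),\quad(\eta(0),\eta(A-Y)),\quad(\eta(X),\eta(X-1)),\quad(\eta(X),\eta(A)).
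\]
At each of the two top corners we slide one end of $J$ through the complement of the range of $\eta$, which carries no mass when $Y=1$. As $(X,Y)$ goes once around $\partial D$, the arc $J$ then moves continuously and makes one full turn. By \eqref{eq:arc}, $\int\phi\,d\sigma_{X,Y}$ has winding number $\pm1$, so it vanishes somewhere in $D$. By invariance of domain, $\zeta$ is a homeomorphism.

For the last claim of (i) we use the martingale argument of \cite{CEP}. The height of a square is the number of paths that have it on their left. Height functions are characterized by their boundary values and by bounds on the differences between neighbouring squares, and their law is proportional to $\prod q_{x,y}^{\mathrm{height}(x,y)}$. By Holley's inequality, conditional laws are monotone in the prescribed heights. They also shift by one when all prescribed heights do. Revealing the heights along a row one at a time therefore changes the conditional mean of any height by at most $1$ at each step. So every height has variance $O(n)$. The number of sites in state $\sN$ on a horizontal segment, or in state $\sW$ on a vertical one, is a difference of two heights. Hence the counts in a rectangle have standard deviation $O(n^{3/2})$, and (i) is proved.

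\subsection{The frozen regions}

Fix $(X,Y)\in D$. Choose the M\"obius normalization and a point $b$ so that $\eta$ is increasing, $\max\eta<b<\min\gamma$, and neither $b$ nor $\infty$ is a zero of $\Phi$. These conditions persist near $(X,Y)$. Put
\[
\Pi(t)=(t-\eta(X-Y))(t-\eta(X))(b-t).
\]
Then $\nu=\Pi\,\sigma_{X,Y}$ is a non-zero positive measure, and
\begin{equation}\label{eq:H}
H(t):=\Pi(t)\Phi(t)=\beta t+\beta'+\int\frac{d\nu(\tau)}{t-\tau},
\end{equation}
with real $\beta'$ and $\beta=-\int\tau\,d\sigma_{X,Y}\ne0$. We also have
\begin{equation}\label{eq:dX}
\Pi(t)\,\partial_X\Phi(t)=-(\eta(X)-\eta(X-Y))(b-t).
\end{equation}
The next lemma is a form of the description of the subordination function in \cite{Bi}.

\begin{lem}\label{lem:mark}
If $\beta>0$, exactly one $\zeta\in\Hh\cup\R$ satisfies
\begin{equation}\label{eq:mark}
\int\frac{d\nu(\tau)}{|\zeta-\tau|^2}\le\beta\qquad\text{and}\qquad H(\zeta)=0 .
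\end{equation}
It depends continuously on $(X,Y)$, and on $\cL$ it is the zero defined above.
\end{lem}

\begin{proof}
Taking imaginary parts shows that any zero in $\Hh$ satisfies \eqref{eq:mark}. At a real zero outside $\supp\nu$, the inequality means $H'(\zeta)\ge0$. If $\nu$ consists of $k$ atoms, then $H$ has $k+1$ zeros. If they were all real with $H'<0$, there would be only $k-1$ of them, one between each two consecutive atoms. So a solution exists in this case.

Solutions of \eqref{eq:mark} are bounded by the Cauchy--Schwarz inequality. The conditions pass to weak limits, since the first one makes $1/(\zeta-\tau)$ uniformly integrable. This gives existence in general, and it gives continuity once uniqueness is known. If $\zeta_1\ne\zeta_2$ were two solutions, then $H(\zeta_1)=H(\bar\zeta_2)$ would give $\int d\nu/((\zeta_1-\tau)(\bar\zeta_2-\tau))=\beta$. Then $1/(\zeta_1-\tau)$ and $1/(\zeta_2-\tau)$ would be equal in $L^2(\nu)$, which is absurd.
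\end{proof}

Call $(X,Y)$ \emph{stable} if $\beta<0$, or if $\beta>0$ and $\zeta$ is a real point outside $\supp\sigma_{X,Y}$ with $H'(\zeta)>0$.

\begin{prop}\label{prop:stable}
A point of $D$ is stable if and only if it is not in $\overline\cL$. For large $n$, every site with $v/n$ near a stable point is either forced or of type {\rm(F)} with $\Lambda_v\ge cn$.
\end{prop}

\begin{proof}
Let $(X,Y)$ be stable, and let $v$ be a non-forced site with $v/n$ close to it. Take $t\notin\supp\sigma_{X,Y}$. By \eqref{eq:scal}, an interval where $\rho=0$ or $\rho=1$ gives an interval of integers containing no $a_i$, or only $a_i$. So $\sigma_v$ has no atom near $t$, unless $t$ is $\eta(X)$ or $\eta(X-Y)$. In that case $\rho$ jumps between $0$ and $1$, and the atoms near $t$ form a single small cluster of one sign, ending at $p_2$ or $p_1$. Away from such a cluster, $\Phi_v/n$ is close to $\Phi$ near $t$.

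Suppose first that $\beta>0$ and $\Pi(\zeta)\ne0$, say $\Pi(\zeta)>0$. Then $U$ falls by $cn$ just to the left of $\zeta$ and rises by $cn$ just to the right. At least one end of the cell containing $\zeta$ is a positive atom, and towards each such end $U$ must pass through a maximum. So this cell is $G$, and $\Lambda_v\ge cn$. The case $\Pi(\zeta)<0$ is symmetric.

Suppose next that $\beta>0$ and $\Pi(\zeta)=0$, so that $\Phi(\zeta)\Pi'(\zeta)>0$. This root of $\Pi$ corresponds to one of the mixed cells. That cell contains a fixed interval just to the left or just to the right of $\zeta$. On this interval $U$ moves by $cn$ in the direction opposite to the one given by its limits at the ends of the cell. So the cell contains two zeros, and $\Lambda_v\ge cn$. If $\beta<0$, then $\Phi>0$ near infinity, and the same argument applies to the cell from $\Gamma$ to $Z^-$.

This proves the second assertion. It also shows that stable points are not in $\overline\cL$, since points of $\cL$ are limits of sites of type (L).

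Conversely, let $(X,Y)\notin\overline\cL$ with $\beta>0$. Keep $Y$ fixed. For $X'$ near $X$, the point $\zeta(X')$ is real and depends continuously on $X'$. The following three steps show that $(X,Y)$ is stable.

\emph{Step 1: if $\Pi(\zeta)\ne0$, then $\zeta\notin\supp\sigma_{X,Y}$.} By \eqref{eq:dX}, no $t$ near $\zeta$ is a zero for two values of $X'$. So $\zeta(X')$ is injective and covers an interval around $\zeta$. The measure $\sigma_{X',Y}$ does not depend on $X'$ near $\zeta$. Hence \eqref{eq:mark} shows that $\int d|\sigma_{X,Y}|(\tau)/(t-\tau)^2$ is bounded for $t$ in this interval. Integrating over $t$, we see that the interval carries no mass.

\emph{Step 2: if $\zeta\notin\supp\sigma_{X,Y}$, then $H'(\zeta)>0$.} Otherwise $H$ has a zero of order $m\ge2$ at $\zeta$, and $\zeta\neq b$ since $\Phi(b)\ne0$. Put $t=\zeta+|\epsilon|^{1/m}\xi$ with $\xi\in\Hh$. By \eqref{eq:dX} and the Lipschitz property of $\eta$,
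\[
|\epsilon|^{-1}\,\Pi(t)\,\Phi(t;X+\epsilon,Y)\longrightarrow c_1\xi^m\pm c_2\qquad(\epsilon\to0^\pm),
\]
with non-zero real $c_1,c_2$. For one of the signs the limit has a zero in $\Hh$. Then $(X+\epsilon,Y)\in\cL$ for small $\epsilon$ of that sign, a contradiction.

\emph{Step 3: if $\Pi(\zeta)=0$, then $\zeta\notin\supp\sigma_{X,Y}$.} This is clear for $\zeta=b$. We treat $\zeta=\eta(X)$; the case $\zeta=\eta(X-Y)$ is the same with the densities $0$ and $1$ exchanged. Let $E$ be the closed set of $X'$ near $X$ with $\zeta(X')=\eta(X')$. For $X'\in E$, \eqref{eq:mark} and the Lipschitz property show that $|\rho(u)-\one_{u<X'}|/|u-X'|$ is integrable near $X'$. So the averages of $\rho$ tend to $1$ on the left of $X'$ and to $0$ on its right. By Lebesgue's differentiation theorem, $E$ has empty interior.

On a component of the complement of $E$, Steps 1 and 2 apply, and \eqref{eq:dX} shows that $\zeta(X')$ is increasing. It stays on one side of $\eta(X')$ and outside the support. So $\rho$ is constant, equal to $0$ or $1$, on the interval swept by $\eta^{-1}(\zeta(X'))$. The constant is $0$ if the left end of the component is in $E$, and $1$ if its right end is. Hence no component has both ends in $E$, and $E=\{X\}$. It follows that $\rho=1$ just to the left of $X$ and $\rho=0$ just to the right, which is the claim.
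\end{proof}

Part (ii) of Theorem~\ref{thm:main} follows from the proposition and (F), by compactness and a union bound over $O(n^2)$ sites.

\subsection{The envelope}\label{sec:env}

If $(X,Y)\in\cE$, its multiple zero $t$ satisfies $H(t)=H'(t)=0$. So $\beta>0$ and $t$ is the point $\zeta$ of Lemma~\ref{lem:mark}. Thus $(X,Y)$ is neither in $\cL$ nor stable, and it lies on $\partial\cL$.

Now let $\alpha$ be regular and $(X,Y)\in\partial\cL\cap D$. Then $\beta>0$ and $\zeta$ is real. On each of finitely many intervals, $\rho$ is $0$, or $1$, or bounded away from both. Since $\eta$ and $\gamma$ are Lipschitz, $\int d|\sigma_{X,Y}|(\tau)/|t-\tau|$ diverges at every $t$ in the support. By \eqref{eq:mark}, $\zeta$ is outside the support, so $H'(\zeta)=0$.

If $\Pi(\zeta)\ne0$, this means that $(X,Y)\in\cE$. Otherwise $\Phi(\zeta)=0$ and $\zeta$ is one of $\eta(X)$, $\eta(X-Y)$; call the other one $p$. Then $X$ or $X-Y$ is one of the finitely many places where $\rho$ jumps between $0$ and $1$. Along the corresponding line, $\Phi(\zeta)$ has derivative $1/(\zeta-\gamma(Y))-1/(\zeta-p)\ne0$ in $Y$, so it vanishes at most once. This proves (iii).

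\subsection{Width of the transition}

In the setting of (iv), choose the normalization at $(X_0,Y_0)$, so that $t_0$ is finite and $\Pi(t_0)\ne0$. The critical value of $\Phi$ near $t_0$ is a $C^1$ function of $(X,Y)$, with non-zero $X$-derivative by \eqref{eq:dX}. On one side of the arc where it vanishes, $\Phi$ has two conjugate zeros near $t_0$. On the other side it has two simple real zeros, one of which has $H'>0$. So this arc is locally $\partial\cL$, and the critical value at $v/n$ has modulus $\asymp r/n$.

The measure $\sigma_v/n-\sigma_{v/n}$ integrates Lipschitz functions to $O(1/n)$, by the Riemann sum estimate for functions of bounded variation. Neither measure has mass near $t_0$, so $\Phi_v/n=\Phi(\cdot\,;v/n)+O(1/n)$ on a fixed disc about $t_0$. Hence $\Phi_v$ has two zeros there, at mutual distance $\delta\asymp\sqrt{r/n}$. They are conjugate if $v/n\in\cL$ and real otherwise. In the real case, a third zero in $G$ would lie outside the disc, at a level of $U$ differing by at least $cn$. In both cases $\Lambda_v\asymp n\delta^3\asymp r^{3/2}n^{-1/2}$, which is at least a large multiple of $\log n$.

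Let $t_0\notin J_s$. On the liquid side $h_s(\zeta)\asymp\delta$, and (L) gives $\PP_v(s)\asymp\delta$.

On the frozen side, Section~\ref{sec:frozen} gives $\PP_v(s)=\pm(2\pi\ii)^{-2}\oint_\cW\oint_\cZ\Xi+O(e^{-cn})$, with the contours attached to the two close zeros. On discs of radius $c\delta$ about these zeros, write $S(z)=U_++\xi^2$ and $S(w)=U_-+\xi'^2$. These coordinates cover $|\xi|,|\xi'|\le c\sqrt{\Lambda_v}$, and
\[
\Xi=e^{-\Lambda_v}e^{\xi'^2-\xi^2}F(\xi,\xi')\,d\xi\,d\xi',
\]
with $F$ holomorphic and $|F|\asymp1/(n\delta^2)\asymp1/r$. Within half of this range, the contours follow the real $\xi$-axis and the imaginary $\xi'$-axis at bounded distance. By Cauchy's estimate, this part of the integral has modulus $\pi e^{-\Lambda_v}|F(0,0)|(1+O(\Lambda_v^{-1/2}))$. The rest is $O(e^{-(1+c)\Lambda_v})$ by \eqref{eq:koebe}. So $\PP_v(s)\asymp r^{-1}e^{-\Lambda_v}$, and Theorem~\ref{thm:main} is proved.

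\section{Examples}\label{sec:ex}

\subsection{Constant $q$}

Take $\eta(u)=\qq^u$ with $\qq\ne1$, and $\gamma=\infty$. Call a real $t$ \emph{admissible} if $\xx$ continues analytically from $\Hh$ to a neighbourhood of $t$, with real values on the axis. This includes all the ranges used in \cite{DG2}: the left part, the right part, the gaps and the fully filled intervals.

\begin{cor}
For every $\alpha$ and every admissible $t$ at which its denominator does not vanish, \eqref{eq:DG} defines a point of $\partial\cL$. If $\alpha$ is regular, these points cover the arctic curve up to a finite set.
\end{cor}

\begin{proof}
Computing the second integral in \eqref{eq:Phi} gives
\[
\qq^{-t\Phi(t;X,Y)}=\xx(t)\,\frac{t\qq^Y-\qq^X}{t-\qq^X}.
\]
So for $t\in\Hh$ the point $(X,Y)=\zeta^{-1}(t)$ satisfies
\begin{equation}\label{eq:fam}
t\,\xx(t)\,\qq^Y+(1-\xx(t))\,\qq^X=t
\end{equation}
and the conjugate equation. For real $t$, \eqref{eq:fam} is the family of geodesics found in \cite{DG2}. Let $t$ tend to an admissible value. Any limit point of $\zeta^{-1}(t)$ lies on $\partial\cL$ and satisfies both \eqref{eq:fam} and its $t$-derivative. By Cramer's rule it is given by \eqref{eq:DG}.

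Conversely, take a point of $\cE$ whose multiple zero $t$ is not $0$, $\qq^X$ or $\qq^{X-Y}$. Then $t$ is admissible and the same two equations hold. If their determinant vanished, both numerators in \eqref{eq:DG} would vanish too. This would give $\xx(t)=1$ and hence $Y=0$, which is excluded. So the point is given by \eqref{eq:DG}.

For $t=0$, the equations $\Phi=\partial_t\Phi=0$ fix $\qq^{Y-X}-\qq^{-X}$ and $\qq^{2(Y-X)}-\qq^{-2X}$, so they give at most one point. For regular $\alpha$, all remaining points of the arctic curve are finite in number by Section~\ref{sec:env}.
\end{proof}

\subsection{Varying $q$}

For $\gamma_j=\infty$ and monotone $\eta_k=\kappa^2q^k+q^{-k}$, the weight of a north step from $(x,y)$ is proportional, within each row, to $\kappa q^{x-(y+1)/2}-\kappa^{-1}q^{-x+(y+1)/2}$. These are the $(q,\kappa)$-weights. Theorem~\ref{thm:main} thus extends the arctic curve of \cite{GH} to arbitrary starting points.

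For an example in which $\gamma$ varies, take $\eta(u)=u$ and $\gamma$ affine with slope $\lambda\ne0$. The curves $\Phi=0$, whose envelope is $\cE$, are
\[
\frac{t-X+Y}{t-X}\left(\frac{t-\gamma(Y)}{t-\gamma(1)}\right)^{1/\lambda}=\exp\int_0^1\frac{du}{t-\alpha(u)} .
\]

\section{Conclusion and discussion}\label{sec:conc}

The envelope given by the tangent method in \cite{DG2} is the true arctic curve, in the strong sense that with high probability no site at a macroscopic distance outside it deviates from the frozen pattern. The same description holds for the weights \eqref{eq:q}, which are all the weights with a product formula. At finite size, the phase of a site is governed by two zeros of the rational function $\Phi_v$ and by the single number $\Lambda_v$.

We have considered only one-site probabilities and their consequences. Proposition~\ref{prop:inv} gives all correlations, and Theorem~\ref{thm:main}(iv) displays the exponents expected from the Airy process, but we have not proved convergence to that process. Our method does not address weights outside the family \eqref{eq:q}.

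\end{document}
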